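\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\veps}{\varepsilon}
\newcommand{\dto}{\downarrow}
\newcommand{\pibar}{\overline{\Pi}}
\newcommand{\todr}{\stackrel{\mathrm{D}}{\longrightarrow}}
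\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\halmos}{\quad\hfill\mbox{$\Box$}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}\ }

\begin{document}

\title{\bf Necessary and Sufficient Conditions for Convergence of Ratios of Ordered Poisson Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ipsen, Maller and Resnick showed that the point process of ratios of ordered Poisson points converges when the intensity has a regularly varying tail, and that convergence in distribution of one ratio forces regular variation. We determine when the point process has a limit with infinitely many points, for any intensity and along any sequence of times. We then show that convergence of a single number, the mean of one bounded monotone function of the ratios larger than 1, already forces regular variation. This holds exactly when the function is nonlattice and the set of times satisfies a condition of M\"untz type.
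\end{abstract}

\section{Introduction}\label{s1}

Let $\Delta_t^{(1)}\ge\Delta_t^{(2)}\ge\cdots$ be the points of a Poisson process on $(0,\infty)$ with intensity $t\Pi$. \citet{KM} proved that a ratio of two consecutive points converges in distribution as $t\dto0$ just when the tail $\pibar$ is regularly, slowly or rapidly varying at 0. \citet{IMR}, referred to below as IMR, studied all the ratios together. Their Theorem 3.1 says that regular variation makes the point process of ratios converge, the ratios smaller than 1 becoming a negative binomial process in the sense of \citet{Gre}. Their Theorem 5.1 extends the converse of Kevei and Mason to points which are not consecutive.

The purpose of this paper is to find how little need be assumed in these two theorems. For the first we give a necessary and sufficient condition, valid along any sequence of times. In the second we replace convergence in distribution by convergence of one expectation. For instance, if $\EE(\Delta_t^{(r+n)}/\Delta_t^{(r)})$ has a limit in $(0,1)$ along $t=1,\frac12,\frac13,\ldots$, then $\pibar$ is regularly varying and the whole point process converges. The ratio here can be replaced by a bounded monotone function of several ratios, and we identify all the functions and all the sets of times for which the conclusion holds. No continuity is required of $\Pi$ or of the function. The main tool is a nonlinear Mercerian theorem, Proposition \ref{mercer}.

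Section \ref{s2} contains the notation. Section \ref{s3} proves the limit theorem, Theorem \ref{limit}. Section \ref{s4} finds the sets of times along which convergence of the point process forces regular variation, and shows that a single ratio carries less information than the process. The converse, Theorem \ref{conv}, is our main result and occupies Section \ref{s5}. Section \ref{s6} carries it over to i.i.d.\ samples and discusses earlier work.

\section{Poisson Points, Their Ratios and Sets of Times}\label{s2}

Let $\cM$ be the class of Borel measures $\Pi$ on $(0,\infty)$ of infinite mass for which $\pibar(x):=\Pi(x,\infty)<\infty$, $x>0$. For $\Pi\in\cM$ put $Q(z)=\inf\{x>0:\pibar(x)\le z\}$. Let $(\fE_i)$ be i.i.d.\ unit exponential random variables, $\Gamma_i=\fE_1+\cdots+\fE_i$ and $G_i=\log\Gamma_i$. Like IMR, we realise the ordered points as $\Delta_t^{(i)}=Q(\Gamma_i/t)$.

We work mostly on a logarithmic scale, with
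\[
\phi(s)=-\log Q(e^s),\qquad N(y)=\pibar(e^{-y}),\qquad s,y\in\R .
\]
The map $\Pi\mapsto\phi$ is a bijection from $\cM$ onto the nondecreasing right-continuous real functions with $\phi(\infty)=\infty$. The function $N$ is nondecreasing and left-continuous, and
\begin{equation}\label{rep}
-\log\Delta^{(i)}_{e^{-s}}=\phi(s+G_i),\qquad\qquad \phi(s)<y\iff e^s<N(y).
\end{equation}
For $0<\alpha<\infty$, write $\pibar\in RV_0(-\alpha)$ if $\pibar(\lambda x)/\pibar(x)\to\lambda^{-\alpha}$ as $x\dto0$ for all $\lambda>1$. Slow and rapid variation are the cases $\alpha=0$ and $\alpha=\infty$. By \citet[Sect.~1.5]{BGT}, for $0<\alpha<\infty$,
\begin{equation}\label{rv}
\pibar\in RV_0(-\alpha)\iff \lim_{s\to\infty}\big(\phi(s+u)-\phi(s)\big)=u/\alpha\ \text{ for all }u\in\R .
\end{equation}

For integers $r\ge0$, $n\ge1$ and $m=r+n$, the point process of ratios is
\[
\DD_t^{(r,m)}=\sum_{i>r}\delta_{\Delta_t^{(i)}/\Delta_t^{(m)}} .
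\]
It takes values in the Radon point measures on $(0,\infty)$, with the vague topology. For $\nu\in\cM$, let $Q_\nu$, $\phi_\nu$ and $\LL_\nu$ stand for $Q$, $\phi$ and $\DD_1^{(r,m)}$ formed from $\nu$. When $\overline\nu(x)=x^{-\alpha}$ we write $\LL_\alpha$. Theorem 3.1 of IMR states that $\pibar\in RV_0(-\alpha)$, $0<\alpha<\infty$, implies $\DD_t^{(r,m)}\todr\LL_\alpha$ as $t\dto0$. For $r\ge1$ put $W_{r,n}(t)=\Delta_t^{(r+n)}/\Delta_t^{(r)}$.

Let $T\subset(0,\infty)$ have $\inf T=0$, and put $U=\{-\log t:t\in T\}$. A limit \emph{along $T$} is a limit as $t\dto0$, $t\in T$. A \emph{tangent set} of $T$ is a Kuratowski limit $S\subset(0,\infty)$, possibly empty, of sets $e^{s_k}T$ with $s_k\to\infty$. That is, each point of $S$ is a limit of points $\lambda_k\in e^{s_k}T$, and each subsequential limit in $(0,\infty)$ of such points belongs to $S$. Every sequence $s_k\to\infty$ has a subsequence along which this limit exists. We shall meet three conditions, of increasing strength.
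\begin{itemize}
\item[(T1)] No tangent set is empty. Equivalently, $\dist(s,U)$ is bounded as $s\to\infty$.
\item[(T2)] (T1) holds, and there is no $q>1$ such that every tangent set lies in some geometric progression $\{\lambda q^j:j\in\Z\}$.
\item[(T3)] Every tangent set $S$ has $\sum_{\lambda\in S}\min(\lambda,1/\lambda)=\infty$.
\end{itemize}
The set $\{2^{-k}\}$ satisfies only (T1), and $\{2^{-k}\}\cup\{3\cdot2^{-k}\}$ satisfies (T2) but not (T3). Any sequence $t_k\dto0$ with $t_{k+1}/t_k\to1$ satisfies (T3). So does $\bigcup_k[4^{-k},2\cdot4^{-k}]$.

\section{Limits of the Point Process of Ratios}\label{s3}

\begin{theorem}\label{limit}
Let $\Pi\in\cM$, $r\ge0$, $n\ge1$, $m=r+n$, and let $(t_k)$ be any positive sequence.

{\rm(i)} $\DD_{t_k}^{(r,m)}$ converges in distribution to a point process having infinitely many points a.s.\ if and only if there are $a_k>0$ and $\nu\in\cM$ such that
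\begin{equation}\label{pa}
t_k\pibar(a_kx)\to\overline\nu(x)\quad\text{at all continuity points $x>0$ of }\overline\nu .
\end{equation}
The limit is then $\LL_\nu$.

{\rm(ii)} The law of $\LL_\nu$ determines $\nu$ up to a dilation of $(0,\infty)$. In particular, $\DD_{t_k}^{(r,m)}\todr\LL_\alpha$ if and only if $t_k\pibar(a_kx)\to x^{-\alpha}$, $x>0$, for some $a_k>0$.
\end{theorem}

\pf{Theorem \ref{limit}}
We begin with the uniqueness in (ii). Deleting the $n$ largest points of $\LL_\nu$ leaves a Cox process. Its directing measure is the image of Lebesgue measure on $(0,\infty)$ under $R(v)=Q_\nu(\Gamma_m+v)/Q_\nu(\Gamma_m)$. The law of a Cox process determines that of its directing measure \citep[Ch.~12]{Kal}, and $R$ is the inverse of the tail of that measure. Hence the law of $\LL_\nu$ determines, for $x,v>0$,
\[
e^{-x}\,\EE\frac{R(x+v)}{R(x)}=\int_x^\infty\frac{Q_\nu(z+v)}{Q_\nu(z)}\,\frac{(z-x)^{m-1}}{(m-1)!}\,e^{-z}\,\rmd z .
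\]
Differentiating $m$ times in $x$ gives $Q_\nu(x+v)/Q_\nu(x)$ for almost all $x$, and then for all $x$ by right-continuity. So $Q_\nu$ is determined up to a constant factor.

Now put $s_k=-\log t_k$. On passing to inverses, \eqref{pa} becomes the equivalent statement
\begin{equation}\label{pa2}
\phi(s_k+u)+\log a_k\to\phi_\nu(u)\quad\text{at all continuity points $u$ of }\phi_\nu .
\end{equation}
If this holds, then by \eqref{rep} each ratio $\Delta_{t_k}^{(i)}/\Delta_{t_k}^{(m)}$ tends a.s.\ to $Q_\nu(\Gamma_i)/Q_\nu(\Gamma_m)$. The ratios are ordered and their limits decrease to 0, so $\DD_{t_k}^{(r,m)}\to\LL_\nu$ vaguely a.s. (This is the argument of IMR.)

Conversely, let $\DD_{t_k}^{(r,m)}\todr\LL$, where $\LL$ has infinitely many points a.s. Suppose that $\phi(s_k+K)-\phi(s_k-K)\to\infty$ along a subsequence, for some $K>0$. The event $\{G_m<-K,\ G_{m+1}>K\}$ has probability $p>0$. On it, for each $\veps\in(0,1)$, we eventually have $\DD_{t_k}^{(r,m)}(\veps,1/\veps)\le n$. This inequality defines a vaguely closed set, so $\PP(\LL(\veps,1/\veps)\le n)\ge p$ for all $\veps$, a contradiction.

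By Helly's theorem, therefore, every subsequence has a further one along which $\phi(s_k+\cdot)-\phi(s_k)$ converges, at continuity points, to a finite nondecreasing right-continuous function $\phi^*$. Suppose $\phi^*(\infty)<\infty$, and take a continuity point $u$. On $\{G_m>u\}$ the number of ratios in the compact interval $[e^{\phi^*(u)-\phi^*(\infty)-1},1]$ then tends to infinity, contrary to tightness. So $\phi^*=\phi_\nu$ for some $\nu\in\cM$, and $\LL$ has the law of $\LL_\nu$. By the uniqueness already proved, any two such limits $\phi^*$ differ by a constant. Thus \eqref{pa2} holds along the whole sequence with $\log a_k=\phi_\nu(u_0)-\phi(s_k+u_0)$, where $u_0$ is a continuity point of $\phi_\nu$. \halmos

\begin{remark}
Some restriction on the limit is needed in (i). When $\pibar$ is slowly varying at 0, $\DD_t^{(r,m)}\todr\delta_1$ as $t\dto0$.
\end{remark}

\section{Consequences and a Counterexample}\label{s4}

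\begin{proposition}[Convergence of the point process along $T$]\label{times}
Fix $r\ge0$, $n\ge1$ and $m=r+n$.

{\rm(i)} Let $0<\alpha<\infty$. Convergence of $\DD_t^{(r,m)}$ to $\LL_\alpha$ along $T$ implies $\pibar\in RV_0(-\alpha)$, for every $\Pi\in\cM$, if and only if {\rm(T1)} holds.

{\rm(ii)} Convergence of $\DD_t^{(r,m)}$ along $T$ to some process with infinitely many points a.s.\ implies $\pibar\in RV_0(-\alpha)$ for some $\alpha\in(0,\infty)$, for every $\Pi\in\cM$, if and only if {\rm(T2)} holds.
\end{proposition}

\pf{Proposition \ref{times}}
By Theorem \ref{limit} the limit is some $\LL_\nu$, and at continuity points $u,u'$ of $\phi_\nu$,
\begin{equation}\label{alongU}
\phi(s+u)-\phi(s+u')\to\phi_\nu(u)-\phi_\nu(u')\quad\text{as }s\to\infty,\ s\in U .
\end{equation}
If $\phi_\nu$ is affine, the convergence is locally uniform by monotonicity, and (T1) gives \eqref{rv}. This is the sufficiency in (i).

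For (ii), let $\lambda,\lambda'$ lie in the same tangent set. There are $s_k,s_k'\to\infty$ in $U$ with $s_k'-s_k\to\log(\lambda/\lambda')$. By \eqref{alongU}, $\log(\lambda/\lambda')$ is a period of the nonzero measure $\rmd\phi_\nu$. The periods form a closed subgroup of $\R$, and under (T2) this subgroup must be $\R$. So $\phi_\nu$ is affine and (i) applies.

If (T1) fails, take $\sigma_k\uparrow\infty$ with $\dist(\sigma_k,U)\to\infty$, and $\phi(s)=s/\alpha+\#\{k:\sigma_k\le s\}$. Then \eqref{alongU} holds with $\phi_\nu(u)=u/\alpha$, but \eqref{rv} fails for every index.

Finally let (T1) hold and (T2) fail, with $q=e^h$. Two points of $U$ which tend to infinity a bounded distance apart then differ by $o(1)$ modulo $h$. Choose $u_k\in U$ with $u_{k+1}-u_k$ at least 1 and bounded, so that $u_{k+1}-u_k=j_kh+o(1)$ with $j_k\in\N$. Let $\ell$ be continuous, zero on $(-\infty,u_1]$, and linear with increment $j_kh$ on each $[u_k,u_{k+1}]$. Its slope tends to 1, and $\dist(\ell(s),h\Z)\to0$ as $s\to\infty$ in $U$. So $\phi=\lfloor\ell/h\rfloor$ satisfies \eqref{alongU} with $\phi_\nu(u)=\lfloor u/h\rfloor$, and does not satisfy \eqref{rv}. \halmos

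\medskip
One might hope to replace the point process by a single ratio in Theorem \ref{limit}(ii) and Proposition \ref{times}(i). This is impossible. The example below is modelled on the non-exponential law with an exponential spacing found by \citet{Ros}.

\begin{proposition}[One ratio along a geometric sequence]\label{ross}
Let $r\ge1$ and $0<\alpha<\infty$. For every $q>1$ close enough to 1 there is $\Pi\in\cM$, with $\pibar$ not regularly varying at 0, such that $W_{r,1}(q^{-k})$ has exactly the {\rm Beta}$(r\alpha,1)$ distribution for all $k\in\Z$.
\end{proposition}

\pf{Proposition \ref{ross}}
Raising the points to a power reduces us to $\alpha=1$. Put $\theta=2\pi/\log q$ and, for complex $\xi$ with $|\xi|\le1/2$,
\[
N(y)=e^y\big(1+\theta^{-1}\Re(\xi e^{\rmi\theta y})\big)^{1/r},\qquad
I(\xi)=\int_\R e^{(r+\rmi\theta)y}e^{-N(y)}\,\rmd y .
\]
For large $\theta$, $N$ is strictly increasing. Since $N(y+\log q)=qN(y)$, the law of $W_{r,1}(q^{-k})$ does not depend on $k$. Conditioning on $\Gamma_{r+1}=N(y)$, and then integrating by parts, we get for $x\ge0$
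\[
r!\,\PP\big(W_{r,1}(1)<e^{-x}\big)=\int_\R N(y-x)^re^{-N(y)}\,\rmd N(y)
=e^{-rx}\Big(C+\theta^{-1}\Re\big(\xi e^{-\rmi\theta x}(r+\rmi\theta)I(\xi)\big)\Big),
\]
with $C$ not depending on $x$. It is therefore enough to find $\xi\ne0$ with $I(\xi)=0$; taking $x=0$ then gives $C=r!$. Taylor expansion of $e^{-N(y)}$ shows that, uniformly in $\xi$ as $\theta\to\infty$,
\[
\theta I(\xi)=\theta\,\Gamma(r+\rmi\theta)-\frac{r!\,\bar\xi+\xi\,\Gamma(r+1+2\rmi\theta)}{2r}+O(1/\theta)\ \longrightarrow\ -\frac{(r-1)!}{2}\,\bar\xi .
\]
For large $\theta$ the continuous map $\xi\mapsto\xi+2\theta\overline{I(\xi)}/(r-1)!$ thus sends the disc $|\xi|\le1/2$ into itself. By Brouwer's theorem $I$ has a zero there, and $I(0)=\Gamma(r+\rmi\theta)\ne0$. \halmos

\section{Converse Results from a Single Expectation}\label{s5}

Fix $m\ge2$, and put $d=m-1$ and $\one=(1,\ldots,1)\in\R^d$. Let $H:[0,\infty)^d\to[0,1]$ be Borel, symmetric, and nondecreasing in each argument. We study
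\[
M(t)=\EE H\Big(\log\frac{\Delta_t^{(1)}}{\Delta_t^{(m)}},\ldots,\log\frac{\Delta_t^{(d)}}{\Delta_t^{(m)}}\Big).
\]
Symmetry is no restriction, because sorting preserves the coordinatewise order. So, up to an affine change, every bounded monotone Borel function of these $d$ ratios is covered.

Put $H_0=\lim_{x\dto0}H(x\one)$ and $H_\infty=\lim_{x\to\infty}H(x\one)$. We assume $H_0<H_\infty$, which says only that $H$ is not constant on $(0,\infty)^d$. The function
\[
g(\alpha)=\EE H(\fE_1/\alpha,\ldots,\fE_d/\alpha),\qquad0<\alpha<\infty,
\]
is continuous, by Scheff\'e's lemma, and decreases from $H_\infty$ to $H_0$. It does so strictly: otherwise $H(\lambda x)=H(x)$ a.e.\ for some $\lambda>1$, and iteration gives $H_0=H_\infty$. Thus each $c\in(H_0,H_\infty)$ equals $g(\alpha)$ for exactly one $\alpha$.

Call $H$ \emph{lattice} if, for some $h>0$, it is constant on each of the open cubes $hj+(0,h)^d$, $j\in\{0,1,\ldots\}^d$.

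\begin{theorem}\label{conv}
{\rm(i)} Let $0<\alpha<\infty$. The equivalence
\begin{equation}\label{main}
M(t)\to g(\alpha)\text{ along }T\quad\iff\quad\pibar\in RV_0(-\alpha)
\end{equation}
holds for every $\Pi\in\cM$ if and only if $H$ is nonlattice and $T$ satisfies {\rm(T3)}.

{\rm(ii)} Let {\rm(T3)} hold and $M(t)\to c$ along $T$. Then $H_0\le c\le H_\infty$. If $c=H_\infty$, then $\pibar$ is slowly varying at 0. If $c=H_0$, and $H(x\one)>H_0$ for all $x>0$, then $\pibar$ is rapidly varying at 0.
\end{theorem}

\begin{corollary}\label{cor}
Let $r,n\ge1$ and let $T$ satisfy {\rm(T3)}. Suppose that one of the following has a limit in $(0,1)$ along $T$:
\begin{itemize}
\item[\rm(a)] $\EE\big(W_{r,n}(t)^p\big)$, for one $p>0$;
\item[\rm(b)] $\frac12\PP(W_{r,n}(t)\le u)+\frac12\PP(W_{r,n}(t)\le v)$, for one pair $u,v\in(0,1)$ with $\log u/\log v$ irrational;
\item[\rm(c)] $\PP\big(\sum_{i=1}^d\log(\Delta_t^{(i)}/\Delta_t^{(d+1)})>x\big)$, for one $d\ge2$ and one $x>0$.
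\end{itemize}
Then $\pibar\in RV_0(-\alpha)$ for some $\alpha\in(0,\infty)$, and all the point processes of ratios converge as $t\dto0$. In {\rm(a)}, the limits 0 and 1 imply slow and rapid variation respectively.
\end{corollary}

The corollary follows by taking $H$ to be $1-e^{-px_{(r)}}$ in (a), where $x_{(r)}$ is the $r$th largest coordinate, and the evident step functions in (b) and (c). All are nonlattice. Case (a) with $p=1$ and $T=(0,\infty)$ contains Theorem 5.1 of IMR, since convergence in distribution of $W_{r,n}(t)\in[0,1]$ implies convergence of its mean.

\medskip
We prepare for the proof with some notation. Independently of $G_m$, the differences $G_m-G_i$, $i\le d$, are distributed as the order statistics of $d$ unit exponentials. So by \eqref{rep},
\begin{equation}\label{Mb}
M(e^{-s})=\EE\,b(s+G_m),\qquad b(s):=\EE H\big(\phi(s)-\phi(s-\fE_1),\ldots,\phi(s)-\phi(s-\fE_d)\big).
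\end{equation}
For a probability $\rho$ on $[0,\infty)$ put $\av\rho=\int H\,\rmd\rho^{\otimes d}$. When $N(y)>0$, define a probability $\rho_y$ on $(0,\infty)$, and a number $B(y)$, by
\[
\rho_y(x,\infty)=N(y-x)/N(y),\quad x\ge0,\qquad\qquad B(y)=\av{\rho_y}.
\]
If $N$ is continuous, then $b(s)=B(\phi(s))$.

Let $H^\circ$ equal $H$ on $(0,\infty)^d$ and 0 on the rest of $\R^d$; it is again monotone. A coordinatewise nondecreasing function is continuous at $x$ as soon as its restriction to $x+\R\one$ is. Its discontinuities therefore meet each such line in a countable set, and in particular are Lebesgue null. With \eqref{rv} and \eqref{Mb} this gives
\begin{equation}\label{abel}
\pibar\in RV_0(-\alpha)\ \Longrightarrow\ \lim_{s\to\infty}b(s)=g(\alpha)\ \Longrightarrow\ \lim_{t\dto0}M(t)=g(\alpha).
\end{equation}

\begin{lemma}\label{comp}
Let $\rho,\rho'$ be probabilities on $[0,\infty)$, and let $\veps,\eta\ge0$. If $\rho'(x,\infty)\le\rho(x,\infty)+\veps$ for all $x\ge0$, then $\av{\rho'}\le\av\rho+d\veps$. If also $\rho'(x,\infty)\le\rho(x,\infty)-\eta$ on a neighbourhood of $[x_1,x_2]\subset(0,\infty)$, then
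\[
\av{\rho'}\le\av\rho+d\veps-\eta\int\big(H(x_2,v)-H(x_1,v)\big)\rho^{\otimes(d-1)}(\rmd v).
\]
\end{lemma}

\pf{Lemma \ref{comp}}
Replace $\rho$ by $\rho'$ one coordinate at a time. Each replacement adds
\[
\int f\,\rmd(\rho'-\rho)=\int_0^1(\rho'-\rho)\{f>l\}\,\rmd l
\]
for some nondecreasing $f$ with values in $[0,1]$. The sets $\{f>l\}$ are half-lines or empty, so the integrand is at most $\veps$. In the first replacement $f(x)=\int H(x,v)\rho^{\otimes(d-1)}(\rmd v)$. For $f(x_1)\le l<f(x_2)$ the half-line has its endpoint in $[x_1,x_2]$, and the integrand is at most $-\eta$. \halmos

\begin{lemma}\label{taub}
If {\rm(T3)} holds and $M(t)\to c$ along $T$, then $b(s)\to c$ as $s\to\infty$ and $B(y)\to c$ as $y\to\infty$.
\end{lemma}

\pf{Lemma \ref{taub}}
Restrict the expectation defining $b(s+\veps)$ to the event that all the $\fE_i$ exceed $\veps$. Lack of memory and monotonicity give $b(s+\veps)\ge e^{-d\veps}b(s)$, so $e^{ds}b(s)$ is nondecreasing.

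Take any $s_k\to\infty$. By Helly's theorem we may pass to a subsequence along which $b(s_k+u)\to b^*(u)$ for every $u$, and $e^{s_k}T$ tends to a tangent set $S$. By \eqref{Mb},
\[
M(\lambda e^{-s_k})=\frac{\lambda^m}{d!}\int_0^\infty b(s_k+\log z)\,z^de^{-\lambda z}\,\rmd z .
\]
Apply this at points $\lambda_k\in e^{s_k}T$ converging to a point of $S$. By dominated convergence,
\[
L(\lambda):=\int_0^\infty\big(b^*(\log z)-c\big)z^de^{-\lambda z}\,\rmd z
\]
vanishes on $S$. Now $|L(\lambda)|\le d!\,(\Re\lambda)^{-m}$ for $\Re\lambda>0$. Hence both $L(\zeta)$ and $\zeta^{-2m}L(1/\zeta)$ are bounded and analytic on $\Re\zeta>1/2$. By the Blaschke condition, the real zeros $\zeta\ge1$ of such a function have $\sum1/\zeta<\infty$, unless it vanishes identically. So (T3) forces $L\equiv0$. Then $b^*=c$ a.e., and in fact everywhere, because $e^{du}b^*(u)$ is monotone. In particular $b(s_k)\to c$. It follows that $b(s)\to c$.

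Let $s=\log N(y)$. By \eqref{rep}, $\rho_y$ is the law of $y-\phi(s-\fE_1)$, and $\phi(s-\veps)<y\le\phi(s)$ for all $\veps>0$. As before, we get $e^{-d\veps}b(s-\veps)\le B(y)\le b(s)$. Hence $B(y)\to c$. \halmos

\begin{proposition}[A nonlinear Mercerian theorem]\label{mercer}
Let $H$ be nonlattice and $0<\alpha<\infty$. If $B(y)\to c=g(\alpha)$ as $y\to\infty$, then $N(y+a)/N(y)\to e^{\alpha a}$ for every $a>0$.
\end{proposition}

\pf{Proposition \ref{mercer}}
We use twice a standard fact about an additive semigroup $\cP\subset[0,\infty)$ with a positive element \citep[cf.][Sect.~V.4a]{Fel}. Either there is $h>0$ such that $\cP\subset h\Z$ and $\cP$ contains all large multiples of $h$, or $\cP$ is \emph{asymptotically dense}, meaning that $\dist(x,\cP)\to0$ as $x\to\infty$.

\medskip\noindent\emph{Step 1: compactness.}
Choose $\delta,K>0$ with $H(\delta\one)<c<H(K\one)$. We have
\[
H(K\one)\,\rho_y(K,\infty)^d\le B(y)\le H(\delta\one)+d\,\rho_y(\delta,\infty).
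\]
So there is $\theta\in(0,1)$ such that, for large $y$,
\begin{equation}\label{bounds}
N(y-\delta)\ge\theta N(y),\qquad N(y-K)\le(1-\theta)N(y).
\end{equation}
Hence the $\rho_y$ are tight as $y\to\infty$, and $\liminf_y\rho_y(x,\infty)>0$ for each $x$. Also every sequence $y_k\to\infty$ has a subsequence along which $N(y_k+\cdot)/N(y_k)$ converges, at continuity points, to a function $N^*(y)=\mu(-\infty,y)$, with $\mu$ a measure on $\R$ and $0<N^*<\infty$. Call such an $N^*$ a \emph{profile}, and form $\rho^*_y$ from it.

At continuity points $y$ of $N^*$ we have $\rho_{y_k+y}\to\rho^*_y$ weakly. By Fubini's theorem, $u\mapsto H^\circ(y\one-u)$ is $\mu^{\otimes d}$-a.e.\ continuous for almost every $y$. Thus $\av{\rho_y^*}=c$ for almost every $y$; that is,
\begin{equation}\label{lim}
c\,N^*(y)^d=\int_{\R^d}H^\circ(y\one-u)\,\mu^{\otimes d}(\rmd u)\qquad\text{for almost every }y .
\end{equation}

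\medskip\noindent\emph{Step 2: profiles have full support.}
The support $\Sigma$ of $\mu$ is closed and unbounded below. Call $x\in\R^d$ a point of increase if $H^\circ(x+\veps\one)>H^\circ(x-\veps\one)$ for all $\veps>0$. Suppose $u\in\Sigma^d$ and $y\one-u$ is a point of increase. For $y'<y<y''$, the integrand in \eqref{lim} is at least as large at $y''$ as at $y'$, and is strictly larger on a neighbourhood of $u$. So $N^*(y'')>N^*(y')$ for almost all such pairs, and $y\in\Sigma$.

Consider the semigroup $\cP=\{a\ge0:\Sigma+a\subset\Sigma\}$. Taking $u=\sigma\one+a$, $\sigma\in\Sigma$, in the last paragraph gives
\begin{equation}\label{closed}
a\in\cP^d,\quad y\one-a\text{ a point of increase}\quad\Longrightarrow\quad y\in\cP .
\end{equation}
Since $H_0<H_\infty$, some $y\one$ with $y>0$ is a point of increase. So $\cP$ has a positive element, by \eqref{closed} with $a=0$.

Suppose $\cP\subset h\Z$ and $\cP$ contains all large multiples of $h$. Let $j\in\{0,1,\ldots\}^d$ and $0<x<h$. If $hj+x\one$ were a point of increase, then \eqref{closed} with $a=h(J\one-j)$, $J$ a large integer, would give $hJ+x\in\cP$, which is false. So $H$ is constant on the diagonal of each cube $hj+(0,h)^d$. Every point of the cube lies between two points of its diagonal, so $H$ is lattice, contrary to assumption.

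Hence $\cP$ is asymptotically dense, and $\Sigma=\R$. As this holds for every profile,
\begin{equation}\label{full}
\liminf_{y\to\infty}\rho_y(I)>0\quad\text{for every nonempty open interval }I\subset(0,\infty).
\end{equation}

\medskip\noindent\emph{Step 3: a maximum principle.}
Let $Z$ be the set of points of increase in $(0,\infty)$ of $x\mapsto\EE H(x,\fE_2,\ldots,\fE_d)$. Suppose $Z\subset h\Z$. Then $H(x,\cdot)=H(x',\cdot)$ a.e.\ whenever $x,x'$ lie in the same interval $(jh,jh+h)$. By symmetry and Fubini's theorem $H$ is a.e.\ constant on each open cube, and by monotonicity it is constant there. This is excluded. So the semigroup generated by $Z$ is asymptotically dense.

Let $0<x_1<x<x_2$ with $x\in Z$. The function $v\mapsto H(x_2,v)-H(x_1,v)$ is nonnegative, a.e.\ continuous, and not a.e.\ zero. It is thus bounded away from 0 on some open box, and \eqref{full} gives
\begin{equation}\label{pos}
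\liminf_{y\to\infty}\int\big(H(x_2,v)-H(x_1,v)\big)\rho_y^{\otimes(d-1)}(\rmd v)>0 .
\end{equation}
(When $d=1$ there is no integration and \eqref{pos} is immediate.)

Fix $a>0$ and put $w(y)=\log(N(y+a)/N(y))$. By \eqref{bounds}, $w$ is bounded for large $y$. Let $\kappa$ be either its upper or its lower limit, and call $y_k\to\infty$ \emph{extremal} if $w(y_k)\to\kappa$. We claim:
\begin{equation}\label{claim}
\text{if $(y_k)$ is extremal and $x\in Z$, then $(y_k-x_k)$ is extremal for some }x_k\to x .
\end{equation}
If not, there is $\veps\in(0,x)$ such that, along a subsequence, $|w(y_k-x')-\kappa|\ge\veps$ whenever $|x'-x|<\veps$. Observe that
\[
\rho_{y_k+a}(x',\infty)=\rho_{y_k}(x',\infty)\,e^{w(y_k-x')-w(y_k)} .
\]
Suppose $\kappa$ is the upper limit, and take $\rho=\rho_{y_k}$, $\rho'=\rho_{y_k+a}$ in Lemma \ref{comp}. The exponent is at most $o(1)$, uniformly for bounded $x'$. With tightness, this gives the first hypothesis of the lemma with an error tending to 0. For $|x'-x|<\veps$ the exponent is eventually below $-\veps/2$, while $\rho_{y_k}(x',\infty)$ is bounded away from 0. So the second hypothesis holds on $[x-\veps/2,x+\veps/2]$ with a fixed $\eta>0$. By \eqref{pos}, $B(y_k)-B(y_k+a)$ has a positive lower limit along the subsequence, contradicting $B(y)\to c$. If $\kappa$ is the lower limit, interchange $\rho$ and $\rho'$. This proves \eqref{claim}.

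\medskip\noindent\emph{Step 4: identification of $\kappa$.}
By iteration, \eqref{claim} holds for all $x$ in the semigroup generated by $Z$. Given $j\in\N$, choose $L_j$ and a finite subset of this semigroup which comes within $1/j$ of every point of $[L_j-j,L_j+j]$. Put $z_j=y_k-L_j$, with $(y_k)$ extremal and $k$ large. We can arrange that $z_j\ge j$, and that each $y\in[-j,j]$ is within $2/j$ of some $y'$ with $|w(z_j+y')-\kappa|<1/j$.

A profile taken along $(z_j)$ then satisfies $N^*(y+a)=e^\kappa N^*(y)$ when $y$ and $y+a$ are continuity points, and so for all $y$ by left-continuity. Since $N^*(-\infty)=0$, we have $\alpha':=\kappa/a>0$. The function $p(y)=\log N^*(y)-\alpha'y$ is periodic, bounded and left-continuous, and
\[
\rho^*_y(x,\infty)=e^{-\alpha'x}\,e^{p(y-x)-p(y)} .
\]
By left-continuity, $\sup p$ is approached along points $y$ at which $\av{\rho^*_y}=c$. Comparing $\rho_y^*$ with the exponential law by Lemma \ref{comp} gives $c\le g(\alpha')$. Approaching $\inf p$ gives $c\ge g(\alpha')$. Hence $\alpha'=\alpha$, and the upper and lower limits of $w$ both equal $\alpha a$. \halmos

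\medskip
For the necessity of (T3) we need measures $\Pi$ for which $b$ is asymptotically prescribed.

\begin{lemma}\label{real}
Let $H_0<c<H_\infty$. There is $\veps>0$ such that, for every $\beta:\R\to[c-\veps,c+\veps]$ with Lipschitz constant at most $\veps$, some $\Pi\in\cM$ has $b(s)-\beta(s)\to0$ as $s\to\infty$.
\end{lemma}

\pf{Lemma \ref{real}}
Put $H^+(x)=\lim_{v\dto0}H(x+v\one)$ and $\av\rho^+=\int H^+\rmd\rho^{\otimes d}$. Choose $\gamma,\delta>0$ and $K\in\N$ with $H^+(\delta\one)\le c-2\gamma$ and $H^+(K\delta\one)\ge c+3\gamma$. Set
\[
\theta=\gamma/d,\qquad p=\theta^K/2,\qquad R=\gamma^2p^d/d,\qquad\veps=R/4\le\gamma,\qquad\beta_j=\beta(\log j).
\]

We construct $0=y_1<y_2<\cdots$ recursively. Given $y_1,\ldots,y_j$ and $y\ge y_j$, let $\pi_{j,y}$ be the uniform distribution on $\{y-y_1,\ldots,y-y_j\}$, and let $A_j(y)=\av{\pi_{j,y}}^+$. The function $A_j$ is nondecreasing and right-continuous, and tends to $H_\infty$. By Lemma \ref{comp}, applied to $H^+$, its jumps are at most $d/j$.
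\begin{itemize}
\item If $A_j(y_j)<\beta_j$, put $y_{j+1}=\min\{y:A_j(y)\ge\beta_j\}$ and call step $j$ \emph{long}.
\item Otherwise choose $y_{j+1}\in(y_j,y_j+j^{-2})$ with $A_j(y_{j+1})\le A_j(y_j)+j^{-2}$.
\end{itemize}
Write $\pi_j=\pi_{j,y_{j+1}}$ and $e_j=\av{\pi_j}^+-\beta_j$. Then $e_j\ge0$, and $e_j\le d/j$ if step $j$ is long. We show that $e_j\to0$.

From $c-\gamma\le\av{\pi_j}^+\le H^+(\delta\one)+d\,\pi_j(\delta,\infty)$ we get $\pi_j(\delta,\infty)\ge\theta$, that is, $y_{j+1}-y_{\lceil\theta j\rceil}>\delta$. So $y_j\to\infty$, and there are infinitely many long steps. Iterating $K$ times shows also that $\pi_j(K\delta,\infty)\ge p$ for large $j$.

Let $j$ be large with $e_j\le\gamma$, and let $X$ have law $\pi_j^{\otimes d}$. The mean of $H^+(X)$ is at most $c+2\gamma$, while $H^+(X)\ge c+3\gamma$ with probability at least $p^d$. So its variance is at least $\gamma^2p^d$. The Efron--Stein inequality states that $\operatorname{Var}f(X)\le\sum_i\EE(f(X)-f_i(X))^2$ whenever $f_i$ does not depend on the $i$th coordinate. Take $f_i$ to be $H^+$ with its $i$th argument set to 0. The differences lie in $[0,1]$, so by symmetry
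\[
\EE\big(H^+(X)-H^+(0,X_2,\ldots,X_d)\big)\ge R .
\]
Now $\pi_{j+1,y_{j+1}}$ is the mixture of $\pi_j$ and the point mass at 0, the latter with weight $1/(j+1)$. Using this mixture in the first coordinate, and monotonicity in the others, gives $A_{j+1}(y_{j+1})\le\av{\pi_j}^+-R/(j+1)$. If step $j+1$ is not long, then
\[
e_{j+1}\le e_j-\frac R{j+1}+\frac1{(j+1)^2}+\frac\veps j\le e_j .
\]
In either case $e_{j+1}\le\max(e_j,d/(j+1))$. Induction from a sufficiently late long step $J$ gives $e_j\le d/J$ for all $j\ge J$. Thus $e_j\to0$.

Let $\Pi$ have a unit atom at each $e^{-y_j}$. For $j\le e^s<j+1$ we have $\phi(s)=y_{j+1}$, and the tail of the law of $\phi(s)-\phi(s-\fE_1)$ differs from that of $\pi_j$ by at most $1/j$. Also $\av{\pi_j}^+=\lim_{v\dto0}\av{\pi_{j,y_{j+1}+v}}$. By Lemma \ref{comp}, both $b(s)$ and $\av{\pi_j}^+$ are within $d/j$ of $\av{\pi_j}$. Hence $b(s)-\beta(s)\to0$. \halmos

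\pf{Theorem \ref{conv}}
(i) If $H$ is nonlattice and (T3) holds, \eqref{main} follows from \eqref{abel}, Lemma \ref{taub} and Proposition \ref{mercer}.

Let $H$ be lattice, with cubes of side $h$. Take $\log N(y)=\alpha y+\eta\sin(2\pi y/h)$, where $0<\eta<\alpha h/(2\pi)$. Each $\rho_y$ is atomless and gives every interval $(jh,jh+h)$ the same mass as the exponential law of rate $\alpha$. So $B$, $b$ and $M$ are identically $g(\alpha)$, although $\pibar$ is not regularly varying.

Now let (T3) fail, so that some tangent set $S=\lim e^{s_k}T$ has $\sum_{\sigma\in S}\min(\sigma,1/\sigma)<\infty$. Then
\[
L(\lambda)=(1+\lambda)^{-m-2}\prod_{\sigma\in S,\ \sigma<1}\frac{\lambda-\sigma}{\lambda+\sigma}\ \prod_{\sigma\in S,\ \sigma\ge1}\frac{\sigma-\lambda}{\sigma+\lambda}
\]
is analytic and not identically zero on $\Re\lambda>0$. It vanishes on $S$, is real on $(0,\infty)$, and satisfies $|L(\lambda)|\le|1+\lambda|^{-m-2}$. By the inversion formula, $L$ is the Laplace transform of a real function $f\in C^m(\R)$ which vanishes on $(-\infty,0]$ and has $f,f',\ldots,f^{(m)}$ bounded. Thus $|f(z)|\le C\min(1,z^m)$ and $|f'(z)|\le C\min(1,z^d)$ for $z>0$. It follows that $\chi(u)=e^{-du}f(e^u)$ is Lipschitz, tends to 0 at $\pm\infty$, and is not identically zero. Moreover
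\begin{equation}\label{null}
\EE\chi(G_m-\log\lambda)=\lambda^mL(\lambda)/d!=0,\qquad\lambda\in S .
\end{equation}

Thin the sequence so that $s_{k+1}-s_k>2k+1$. With $c=g(\alpha)$, put
\[
\beta(s)=c+\eta\sum_{k\ge1}\chi(s-s_k)\big(1-|s-s_k|/k\big)_+ .
\]
The summands have disjoint supports. For small $\eta>0$, Lemma \ref{real} provides $\Pi$ with $b-\beta\to0$. Since $\beta(s_k+u)\to c+\eta\chi(u)$, $b$ does not tend to $c$. By \eqref{abel}, $\pibar\notin RV_0(-\alpha)$.

On the other hand, any sequence $u_i\to\infty$ in $U$ has a subsequence of one of two kinds. Either its distance from $\{s_k\}$ tends to infinity, and then $\beta(u_i+\cdot)\to c$ pointwise. Or $u_i-s_{k_i}\to v\in\R$ with $k_i\to\infty$, and then $e^{-v}\in S$ and $\beta(u_i+\cdot)\to c+\eta\chi(v+\cdot)$ pointwise. In both cases \eqref{Mb}, \eqref{null} and bounded convergence give $M(e^{-u_i})\to c$. So $M(t)\to g(\alpha)$ along $T$, and \eqref{main} fails.

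(ii) By Lemma \ref{taub}, $B(y)\to c$. As $\rho_y$ is carried by $(0,\infty)$, we have for every $x>0$
\[
B(y)-H_0\ge\big(H(x\one)-H_0\big)\rho_y(x,\infty)^d,\qquad
H_\infty-B(y)\ge\big(H_\infty-H(x\one)\big)\rho_y(0,x]^d .
\]
Hence $H_0\le c\le H_\infty$. If $c=H_\infty$, then $N(y-x)/N(y)\to1$ for small $x$, and so for all $x$. If $c=H_0$ and $H(x\one)>H_0$ for all $x>0$, then $N(y-x)/N(y)\to0$ for all $x>0$. \halmos

\begin{remark}
(i) The proviso in the case $c=H_0$ is needed. Suppose $H(2h\one)=H_0$ for some $h>0$. Take $N$ continuous and equal to $e^{j^2}$ on $[jh,jh+h/2]$, $j\in\N$. Then $\rho_y(2h,\infty)\to0$, so $M(t)\to H_0$, but $\pibar$ is not rapidly varying.

(ii) Monotonicity of $H$ cannot simply be omitted. Let $d=1$, and let $H\not\equiv0$ be bounded, continuous, and orthogonal on $(0,\infty)$ to $e^{-x}$, $e^{-x}\cos x$ and $e^{-x}\sin x$. Then $M\equiv0$ both for $N(y)=e^y$ and for $N(y)=e^y(2+\cos y)$.

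(iii) One may also ask for which $T$ convergence \emph{in distribution} of the single ratio $W_{r,n}(t)$ forces regular, slow or rapid variation. Corollary \ref{cor} shows that (T3) is sufficient, and the examples in Proposition \ref{times} show that (T2) is necessary. We have not determined the exact condition for this intermediate problem.
\end{remark}

\section{Related Results: i.i.d.\ Samples and Earlier Converses}\label{s6}

Let $X_n^{(1)}\ge\cdots\ge X_n^{(n)}$ be the order statistics of an i.i.d.\ sample from a distribution $F$ on $[1,\infty)$ with unbounded support. The converse half of \eqref{main} carries over.

\begin{proposition}\label{iid}
Let $H$ be nonlattice and $0<\alpha<\infty$. Let $T\subset\N$ satisfy {\rm(T3)}, with tangent sets now formed using $s_k\to-\infty$; for example, $T=\N$. If
\[
\EE H\big(\log(X_n^{(1)}/X_n^{(m)}),\ldots,\log(X_n^{(d)}/X_n^{(m)})\big)\to g(\alpha)\quad\text{as }n\to\infty,\ n\in T,
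\]
then $1-F$ is regularly varying at infinity with index $-\alpha$.
\end{proposition}

\pf{Proposition \ref{iid}}
Let $\Pi$ equal $F$ on $[1,\infty)$ and $x^{-2}\rmd x$ on $(0,1)$. We may take $X_n^{(i)}=Q(U_{i:n})$, with $U_{i:n}$ the increasing uniform order statistics. By Scheff\'e's lemma, $(nU_{i:n})_{i\le m}$ tends to $(\Gamma_i)_{i\le m}$ in total variation. So $M(n)\to g(\alpha)$ as $n\to\infty$ in $T$. Here $N>0$ everywhere, and the proofs of Lemma \ref{taub} and Proposition \ref{mercer} apply unchanged with $s,y\to-\infty$ (take $z_j\le-j$ in Step 4). They give $N(y+a)/N(y)\to e^{\alpha a}$ as $y\to-\infty$, as required. \halmos

\medskip
In particular, consider the estimator of \citet{Hill} built from a fixed number $d\ge2$ of log-ratios. If its distribution function converges at a single positive point to a value in $(0,1)$, then the tail is regularly varying.

Converses for quotients of order statistics go back to \citet{SS}, who deduced regular variation from convergence in distribution of successive quotients by Wiener's Tauberian theory. Further results of this type are in \citet{BT}, \citet{LS} and \citet{TV}. In the Poisson setting, the proof of \citet{KM} for consecutive points in effect uses convergence of the distribution function at each of two points with incommensurable logarithms. The lattice condition in Theorem \ref{conv} is the general form of that requirement. The passage from $M$ to $b$ in Lemma \ref{taub} follows the plan of Kevei and Mason and of IMR, who use Karamata's theorem at this stage. We use instead the uniqueness argument familiar from M\"untz's theorem. Proposition \ref{times} is akin to the sequential criteria for regular variation in \citet[Sect.~1.9]{BGT}.

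When $d=1$, equation \eqref{lim} is linear. Proposition \ref{mercer} is then close to the Drasin--Shea theorem \citep[Ch.~5]{BGT} and to the integrated Cauchy equation of \citet{LR}, and $B$ is the kind of conditional mean underlying the estimators of \citet{Seg}. Step 3 adapts the maximum principle used for the Choquet--Deny lemma in \citet[Sect.~XI.2]{Fel}. The new difficulty for $d\ge2$ is that the kernel depends on the unknown measure, and Step 2 is what keeps it from degenerating.

Normalisation by the sum, rather than by an order statistic, leads to Breiman's conjecture. Partial results on it are due to \citet{MZ}, among others. \citet{Pav} studies subsequential versions and reports a 2026 preprint of Lenzi claiming the full conjecture. That work concerns different statistics and is not used here.

\begin{thebibliography}{99}\small

\bibitem[Bingham et~al.(1987)]{BGT}
Bingham, N.~H., Goldie, C.~M., \& Teugels, J.~L. (1987). {\em Regular Variation}. Cambridge University Press.

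\bibitem[Bingham \& Teugels(1981)]{BT}
Bingham, N.~H. \& Teugels, J.~L. (1981). Conditions implying domains of attraction. In {\em Proc. Sixth Conference on Probability Theory (Bra\c{s}ov, 1979)}, 23--34.

\bibitem[Feller(1971)]{Fel}
Feller, W. (1971). {\em An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley.

\bibitem[Gregoire(1984)]{Gre}
Gregoire, G. (1984). Negative binomial distributions for point processes. {\em Stochastic Process. Appl.}, {\em 16}, 179--188.

\bibitem[Hill(1975)]{Hill}
Hill, B.~M. (1975). A simple general approach to inference about the tail of a distribution. {\em Ann. Statist.}, {\em 3}, 1163--1174.

\bibitem[Ipsen, Maller \& Resnick(2017)]{IMR}
Ipsen, Y., Maller, R., \& Resnick, S. (2017). Ratios of ordered points of point processes with regularly varying intensity measures. {\em arXiv:1707.09653}.

\bibitem[Kallenberg(2002)]{Kal}
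Kallenberg, O. (2002). {\em Foundations of Modern Probability}, 2nd ed. Springer.

\bibitem[Kevei \& Mason(2014)]{KM}
Kevei, P. \& Mason, D.~M. (2014). The limit distribution of ratios of jumps and sums of jumps of subordinators. {\em ALEA Lat. Am. J. Probab. Math. Stat.}, {\em 11}, 631--642.

\bibitem[Lanzinger \& Stadtm\"uller(2002)]{LS}
Lanzinger, H. \& Stadtm\"uller, U. (2002). Tauberian theorems and limit distributions for upper order statistics. {\em Publ. Inst. Math. (Beograd) (N.S.)}, {\em 71}, 41--53.

\bibitem[Lau \& Rao(1982)]{LR}
Lau, K.-S. \& Rao, C.~R. (1982). Integrated Cauchy functional equation and characterizations of the exponential law. {\em Sankhy\=a Ser. A}, {\em 44}, 72--90.

\bibitem[Mason \& Zinn(2005)]{MZ}
Mason, D.~M. \& Zinn, J. (2005). When does a randomly weighted self-normalized sum converge in distribution? {\em Electron. Commun. Probab.}, {\em 10}, 70--81.

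\bibitem[Pavlenkov(2026)]{Pav}
Pavlenkov, V. (2026). Subsequential version of Breiman's conjecture. {\em arXiv:2610.29551}.

\bibitem[Rossberg(1972)]{Ros}
Rossberg, H.-J. (1972). Characterization of the exponential and the Pareto distributions by means of some properties of the distributions which the differences and quotients of order statistics are subject to. {\em Math. Operationsforsch. Statist.}, {\em 3}, 207--216.

\bibitem[Segers(2001)]{Seg}
Segers, J. (2001). Residual estimators. {\em J. Statist. Plann. Inference}, {\em 98}, 15--27.

\bibitem[Smid \& Stam(1975)]{SS}
Smid, B. \& Stam, A.~J. (1975). Convergence in distribution of quotients of order statistics. {\em Stochastic Process. Appl.}, {\em 3}, 287--292.

\bibitem[Teugels \& Vanroelen(2002)]{TV}
Teugels, J.~L. \& Vanroelen, G. (2002). Convergence of ratios and differences of two order statistics. {\em Publ. Inst. Math. (Beograd) (N.S.)}, {\em 71}, 113--122.

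\end{thebibliography}

\end{document}
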